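# Finite-Sum Coupled Compositional Optimization: The Price of Uniform Sampling and the Optimal Parallel Speed-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to logarithmic factors, the number of mini-batch iterations needed to find an $\epsilon$-stationary point in smooth nonconvex finite-sum coupled compositional optimization (FCCO). Let $n$ be the number of blocks and $B_1,B_2$ the outer and inner batch sizes. In the model of the SOX algorithm, blocks are drawn uniformly and evaluated at one point. For $B_2\le n^{4/3}$ and $B_2$ below the threshold $\epsilon^{-2}$, the answer in this model is
$$\tilde\Theta\Big(\frac1{\epsilon^2}+\frac1{B_1B_2\epsilon^4}+\frac{n}{B_1B_2\epsilon^3}+\frac{n}{B_1B_2^{1/4}\epsilon^2}\Big).$$
The upper bound improves the leading term of SOX by a factor of up to $1/\epsilon$ under the same regularity assumptions. The lower bound holds for all randomized algorithms. It shows that **linear dependence on $n$ is unavoidable until the inner batch reaches $\epsilon^{-2}$**. We also find the optimal complexity when a sample can be evaluated at several points, and when the algorithm chooses its blocks.

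## 1 Introduction

For empirical risk minimization with a smooth nonconvex loss, the benefit of mini-batching is well understood. Stochastic gradient descent with batch size $B$ finds a point with $\|\nabla F(w)\|\le\epsilon$ in $O(\epsilon^{-2}+B^{-1}\epsilon^{-4})$ iterations. In the worst case, both $\epsilon^{-2}$ iterations and $\epsilon^{-4}$ samples are needed (Carmon et al., 2020; Arjevani et al., 2023). We seek the corresponding law for FCCO:
$$\min_{w\in\mathbb R^d}F(w),\qquad F(w)=\frac1n\sum_{i=1}^nF_i(w),\qquad F_i=f_i\circ g_i,\qquad g_i(w)=\mathbb E_\xi\, g_i(w;\xi).\tag{1}$$
We call each index $i$ a *block*. A mini-batch consists of $B_1$ blocks and $B_2$ inner samples for each of them.

Wang and Yang (2022) proposed the SOX algorithm for (1). It samples blocks uniformly and keeps a moving average of each $g_i$. Their main nonconvex result is the iteration bound
$$O\Big(\frac{n}{B_1B_2\epsilon^4}+\frac1{\min\{B_1,B_2\}\epsilon^4}\Big).\tag{2}$$
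It allows constant batch sizes and exhibits a parallel speed-up, but it is linear in $n$. Earlier methods avoid $n$ by taking $B_2$ of order $\epsilon^{-2}$. This leaves three questions. Is the factor $n$ a real cost of small batches? How large must $B_2$ be to remove it? What is the best possible speed-up in each batch size?

**Applications of FCCO.** Problem (1) covers average precision maximization, $p$-norm push, listwise ranking, neighborhood component analysis and survival analysis (Wang and Yang, 2022). In these tasks $n$ is typically the size of a data set, and blocks usually arrive in random order.

## 2 Related Work

### 2.1 Conditional Stochastic Optimization (CSO)

FCCO is CSO with a finite outer distribution. BSGD (Hu et al., 2020) controls the gradient bias with inner batches of size $\epsilon^{-2}$. Multilevel Monte Carlo (MLMC) reduces the total cost to $\tilde O(\epsilon^{-4})$ (Hu et al., 2021, building on Blanchet and Glynn, 2015). It occasionally draws about $\epsilon^{-2}$ samples from one block, which is not possible with uniform sampling and a fixed small $B_2$. He and Kasiviswanathan (2023) reduce the bias by extrapolation, assuming additional derivatives of $f_i$.

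### 2.2 Tracking Methods for Compositional Problems

SOX adapts the moving averages of Ghadimi et al. (2020) to many blocks. MSVR (Jiang et al., 2022) adds variance reduction under mean-squared smoothness. Its recent extension (Jiang et al., 2026) reports $O(n\epsilon^{-3})$ samples with that assumption and $O(n\epsilon^{-4})$ without it.

Our algorithms borrow several devices:

- Jacobian corrections of a value estimate (Ruszczyński, 2021; Balasubramanian et al., 2022; Jiang et al., 2022).
- Normalized steps with recursive estimates (Fang et al., 2018; Zhang and Xiao, 2021).
- Stored control variates (Johnson and Zhang, 2013).
- Nested or tree-structured reference points (Zhou et al., 2018; Arora et al., 2023).

### 2.3 Lower Bounds

The lower bounds of Hu et al. (2020) concern an abstract biased gradient oracle. Those of Wang and Yang (2025) concern convex FCCO and a restricted update scheme. To our knowledge, no earlier result shows that the factor $n$ in (2) is necessary.

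Our hard instances are chains with noise at the frontier, following Carmon et al. (2020) and Arjevani et al. (2023). The $\sqrt n$ lower bound for ordinary sums of individually smooth functions is due to Peng et al. (2026), and our $\sqrt n$ term likewise spreads a weak signal over all blocks. Using priors that noise makes indistinguishable is a classical idea in functional estimation (Lepski et al., 1999; Cai and Low, 2011).

### 2.4 Our Contributions

Write
$$T_0=\frac1{\epsilon^2}+\frac{\min\{\sqrt n,\epsilon^{-1}\}}{B_1\epsilon^2}.$$

**Table 1.** Iterations needed to reach $\|\nabla F\|\le\epsilon$, ignoring logarithms. The models S, M and C are defined in Section 3. The rows for Theorems 1 and 2 assume $B_2$ is below $\epsilon^{-2}$, and Theorem 1 also assumes $B_2\le n^{4/3}$.

| Result | Model | Assumptions | Iterations | Matching lower bound |
|---|---|---|---|---|
| BSGD | S, $B_1=1$, $B_2=\epsilon^{-2}$ | 1, 2 | $\epsilon^{-4}$ | – |
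| SOX | S | 1, 2 | bound (2) | – |
| MSVR | M | 1–3 | $\frac{n}{B_1\sqrt{B_2}\epsilon^3}$ | – |
| MLMC | C, $B_1=B_2=1$ | 1, 2 | $\epsilon^{-4}$ | Arjevani et al. |
| **Theorem 1** | S | 1, 2 | $\frac1{\epsilon^2}+\frac1{B_1B_2\epsilon^4}+\frac n{B_1B_2\epsilon^3}+\frac n{B_1B_2^{1/4}\epsilon^2}$ | this paper |
| **Theorem 2** | M | 1, 2 | $T_0+\frac1{B_1B_2\epsilon^4}+\frac n{B_1B_2\epsilon^3}$ | this paper |
| **Theorem 2** | M | 1–3 | $T_0+\frac n{B_1B_2\epsilon^3}$ | this paper |
| **Theorem 3** | C | 1, 2 | $T_0+\frac1{B_1B_2\epsilon^4}+\frac1{B_2\epsilon^3}$ | this paper |

- We prove that the factor $n$ is necessary under uniform sampling, for every algorithm, until $B_2$ reaches $\epsilon^{-2}$.
- In the model of SOX we give an optimal algorithm. The speed-up in $B_2$ is linear up to $\epsilon^{-4/3}$ and then slows to $B_2^{1/4}$.
- With several evaluation points, the speed-up stays linear. This improves the factor $\sqrt{B_2}$ of MSVR to $B_2$.
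- If the algorithm chooses its blocks, the factor $n/B_1$ disappears. The term $1/(B_2\epsilon^3)$ remains, however large $B_1$ is.

## 3 Algorithm and Convergence Analysis

**Notations.** The inner functions map $\mathbb R^d$ to $\mathbb R^{d'}$, and $\nabla g_i\in\mathbb R^{d\times d'}$ carries the operator norm. We write $C$ for universal constants and RMS for root mean square. Let $\mathcal L=2+\log(nB_2/\epsilon)$. The symbols $\tilde O$ and $\tilde\Theta$ hide powers of $\mathcal L$. Throughout, $\epsilon\le\mathcal L^{-c_0}$ for a sufficiently large universal constant $c_0$.

**Assumption 1.** Each of $f_i,\nabla f_i,g_i,\nabla g_i$ is 1-Lipschitz, and $F(0)-\inf F\le1$.

**Assumption 2.** Each $g_i(\cdot;\xi)$ is continuously differentiable. The estimators $g_i(w;\xi)$ and $\nabla g_i(w;\xi)$ are unbiased, with mean squared error at most 1.

**Assumption 3** (used only where stated). $\mathbb E\|\nabla g_i(w;\xi)-\nabla g_i(w';\xi)\|^2\le\|w-w'\|^2$.

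**Remark.** Assumptions 1 and 2 are those of SOX with the constants set to one. Other fixed constants reduce to this case by replacing $g_i$ with $g_i/a$ and $f_i(u)$ with $f_i(au)/b$. Each $F_i$ is 1-Lipschitz and 2-smooth. Integrating the Jacobian noise along a segment gives
$$\mathbb E\|g_i(w;\xi)-g_i(w';\xi)-g_i(w)+g_i(w')\|^2\le\|w-w'\|^2.\tag{3}$$

**Definition 1.** An *iteration* visits at most $B_1\le n$ distinct blocks. A *visit* draws $B_2$ fresh independent samples from one block and returns their values and Jacobians. All queries of an iteration are fixed before its answers arrive.

- **Model S** (single point, as in SOX). The algorithm names one point. Then $B_1$ blocks are drawn uniformly and evaluated there.
- **Model M** (multiple points, as in MSVR). The $B_1$ blocks are drawn uniformly. The algorithm may then evaluate each sample at up to four points.
- **Model C** (chosen blocks). This is model M, except that the algorithm selects the blocks.

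Algorithms may be randomized, know the $f_i$, and use unlimited memory and computation. Let $T^\star$ be the least number of iterations with which some algorithm outputs $w$ satisfying $\|\nabla F(w)\|\le\epsilon$, with probability at least $2/3$, on every instance of every dimension.

### 3.1 A Faster Algorithm under Uniform Sampling

All our algorithms take $S$ normalized *steps*, each of which may use several iterations. For a large constant $C_1$, set
$$\alpha=\frac{\epsilon}{C_1\log(2/\epsilon)},\qquad S=\lceil\alpha^{-2}\rceil,\qquad w_0=0,\qquad w_{t+1}=w_t-\alpha\frac{v_t}{\|v_t\|},\tag{4}$$
with $0/0=0$. The output is $w_t$ for a uniformly random $t<S$.

A *pass* repeats the same query until every block has been drawn, and keeps the first visit to each block. Its expected length is at most $1+\frac n{B_1}(1+\log n)$. Hats denote means over one visit, so $\hat g$ estimates the value and $\hat J$ the Jacobian. For $B_2<\alpha^{-2}$, set
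$$p=\begin{cases}\min\{B_2\alpha,B_2^{1/4}\}&\text{in model S},\\ B_2\alpha&\text{in model M},\end{cases}\qquad q=\lceil p\rceil,\quad r=\lceil 1/p\rceil,\quad k=\Big\lceil\frac1{B_2\alpha^2}\Big\rceil.$$

> **Algorithm 1: Checkpointed tracking (model S).** Let $b=q^2+k$. For $t=0,\dots,S-1$:
>
> 1. If $q$ divides $t$, start a checkpoint $c=t$.
>    - *Restart.* If $\lceil k/r\rceil$ divides $c/q$, run $k$ passes at $w_c$. Let $u_i^c$ be the mean value of block $i$.
>    - *Increment.* Otherwise run $r$ passes, each at its own uniformly random point of the segment $[w_{c-q},w_c]$. With $\bar J_i$ the mean Jacobian, set $u_i^c=u_i^{c-q}+\bar J_i^\top(w_c-w_{c-q})$.
>    - In both cases, run one more pass at $w_c$ and store $Y_i=\hat J\,\nabla f_i(u_i^c)$.
> 2. Run $\lceil b/B_1\rceil$ iterations at $w_t$. For each visit to a block $i$, compute $G=\hat J\,\nabla f_i\big(u_i^c+\hat J^\top(w_t-w_c)\big)$.
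> 3. Let $v_t$ be the mean of $G-Y_i$ over these visits, plus $\frac1n\sum_iY_i$. Update $w$ by (4).

**Main idea.** A moving average lags behind $g_i(w_t)$, and the lag forces short steps. A Jacobian taken at a random point of a segment gives an unbiased estimate of the change of $g_i$ along that segment. The errors then add in quadrature, so checkpoints can be far apart.

In model M, an increment instead adds the mean of $\hat g(w_c)-\hat g(w_{c-q})$ over $r$ passes.

**Lemma 1.** In models S and M, $\mathbb E\|u_i^c-g_i(w_c)\|^2\le49\alpha^2$ for every block $i$ and checkpoint $c$. All checkpoints together use $O(S/p)$ passes.

### 3.2 Optimal Rate for the Single-Point Model

**Theorem 1.** Under Assumptions 1 and 2, let $B_2\le\min\{n^{4/3},\epsilon^{-2}\mathcal L^{-c_0}\}$. In model S,
$$T^\star=\tilde\Theta\Big(\frac1{\epsilon^2}+\frac1{B_1B_2\epsilon^4}+\frac n{B_1B_2\epsilon^3}+\frac n{B_1B_2^{1/4}\epsilon^2}\Big),$$
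and Algorithm 1 attains this bound.

**Remark.** When $B_2\le\epsilon^{-4/3}$, the last term is dominated by the third. The leading term of (2) then improves by a factor $1/\epsilon$. For larger $B_2$, the bottleneck is the integration of the Jacobian from one point per visit. The lower bound for the last term holds even with noiseless Jacobians.

### 3.3 Optimal Rate with Several Points

**Theorem 2.** Consider model M under Assumptions 1 and 2.

1. If $B_2\le\epsilon^{-2}\mathcal L^{-c_0}$, then
$$T^\star=\tilde\Theta\Big(T_0+\frac1{B_1B_2\epsilon^4}+\frac n{B_1B_2\epsilon^3}\Big).$$
If Assumption 3 is added, the same holds with the middle term deleted.
2. If $B_2\ge\epsilon^{-2}\mathcal L^{c_0}$, then $T^\star=\tilde\Theta(T_0)$, with or without Assumption 3.

**Remark.** For constant batch sizes, the $O(n\epsilon^{-3})$ bound of MSVR is therefore optimal under uniform sampling, up to logarithms. The dependence on $n$ has a threshold at $B_2\approx\epsilon^{-2}$. Just below it, every algorithm needs about $1/\epsilon$ passes over the blocks. Just above it, the complexity is bounded independently of $n$, apart from logarithms. In this sense the large batch of BSGD is necessary.

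### 3.4 Optimal Rate When Blocks Can Be Chosen

**Theorem 3.** In model C, under Assumptions 1 and 2,
$$T^\star=\tilde\Theta\Big(T_0+\frac1{B_1B_2\epsilon^4}+\frac1{B_2\epsilon^3}\Big).$$
The upper bound needs only one query point per iteration.

The algorithm draws its blocks in advance. It tracks each one along the trajectory for up to $1/\alpha$ steps before using it. This hides the latency of the rare large batches in MLMC.

**Remark.** For $n\ge\epsilon^{-2}$ the law is symmetric in the two batch sizes:
$$T^\star=\tilde\Theta\Big(\frac1{\epsilon^2}+\frac1{\min\{B_1,B_2\}\epsilon^3}+\frac1{B_1B_2\epsilon^4}\Big).$$
For a fixed product $B_1B_2$, equal sizes are thus minimax optimal. Wang and Yang (2022) recommended equal sizes on the basis of their upper bound. The choice $B_1=B_2=\lceil1/\epsilon\rceil$ attains $\tilde O(\epsilon^{-2})$ iterations and $\tilde O(\epsilon^{-4})$ samples at once.

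### 3.5 Why the Rates Cannot Be Improved

The hard objective is a chain of gates, each opened by a random key of logarithmic length. A key is encoded in the phases of the inner values, and sinusoidal outer functions decode it. Unless some single block receives about $\epsilon^{-2}$ samples, noise conceals these phases, however many blocks are sampled. The phases are renewed about $1/\epsilon$ times along the chain. Under uniform sampling, giving one block that many samples costs as much as giving them to all blocks. All lower bounds hold with $d'=1$.

## 4 Scope of the Results

The upper bounds use independent inner batches for different blocks, whereas (2) also allows one shared batch. The lower bounds apply to shared batches too, since a sample may contain an independent coordinate for each block. Their proofs also cover cyclic and reshuffled block orders.

The hard outer functions depend on $\epsilon$, so a fixed analytic function such as $\log$ may be easier. We do not resolve the logarithmic factors, the polylogarithmic window around $B_2=\epsilon^{-2}$, model S outside the range of Theorem 1, or convex objectives.

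## Appendix A. Proofs of the Upper Bounds

### A.1 The outer loop

**Lemma 2.** Suppose $\mathbb E\|v_t-\nabla F(w_t)\|\le C\alpha\log(2/\alpha)$ for all $t<S$, and the expected number of iterations is at most $T$. Then $T^\star\le10T$.

*Proof.* Since $F$ is 2-smooth,
$$F(w_{t+1})\le F(w_t)-\alpha\|\nabla F(w_t)\|+2\alpha\|v_t-\nabla F(w_t)\|+\alpha^2.$$
Summing gives $\frac1S\sum_t\mathbb E\|\nabla F(w_t)\|\le2\alpha+2C\alpha\log(2/\alpha)\le\epsilon/10$ when $C_1$ is large. Stop the algorithm after $10T$ iterations. Two applications of Markov's inequality bound the failure probability by $1/5$. ∎

### A.2 Proof of Lemma 1

We have $p/2\le q/r\le2p$ and $k\le2/(B_2\alpha^2)$. A restart has a centered error of variance at most $1/(kB_2)\le\alpha^2$. At most $k/r$ increments follow before the next restart.

Let $\Delta=w_c-w_{c-q}$, so $\|\Delta\|\le q\alpha$. Given the past, each pass estimates $g_i(w_c)-g_i(w_{c-q})$ without bias. In model M its variance is at most $\|\Delta\|^2/B_2$, by (3). In model S it is at most $\|\Delta\|^2/B_2+\|\Delta\|^4$, because $\nabla g_i$ varies by at most $\|\Delta\|$ on the segment.

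The errors are martingale differences, so their variances add. The first kind contributes at most
$$\frac kr\cdot\frac{q^2\alpha^2}{rB_2}\le\frac{8p^2}{B_2^2}\le8\alpha^2.$$
In model S we have $q\le2B_2^{1/4}$, so the second kind contributes at most $kq^4\alpha^4\le32\alpha^2$. The total is at most $41\alpha^2$.

Increments use $O(Sr/q)$ passes, and restarts use at most $Sr/q+k$. Storing the $Y_i$ takes $\lceil S/q\rceil$ passes. All three counts are $O(S/p)$. ∎

### A.3 The upper bound in Theorem 1

Consider a fresh visit to block $i$ and a step $s$ that has already been reached. Let $c$ be the last checkpoint with $c\le s$. Put $G(i,s)=\hat J(w_s)\nabla f_i(u)$, where
$$u=u_i^c+\hat J(w_s)^\top(w_s-w_c)\ \text{ in model S},\qquad u=u_i^c+\hat g(w_s)-\hat g(w_c)\ \text{ in model M}.$$
Here $\|w_s-w_c\|\le p\alpha$. The new noise has RMS at most $p\alpha/\sqrt{B_2}\le\alpha$. In model S the Taylor remainder is at most $(p\alpha)^2\le\alpha$. Hence $u-g_i(w_s)$ has RMS at most $9\alpha$.

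Since $\mathbb E\|\hat J\|^2\le4$, Cauchy–Schwarz gives
$$G(i,s)=\nabla F_i(w_s)+Z_s+E_s,\qquad Z_s=\big(\hat J(w_s)-\nabla g_i(w_s)\big)\nabla f_i(g_i(w_s)),\qquad\mathbb E\|E_s\|\le18\alpha.\tag{5}$$
Given the past and the blocks, the terms $Z_s$ of different visits are independent and centered, with variance at most $1/B_2$. The bound on $E_s$ holds for each fixed $i$, and hence for a random $i$ independent of the past.

By Lemma 1, $\mathbb E\|Y_i-\nabla F_i(w_c)\|^2\le2/B_2+98\alpha^2\le100/B_2$. Therefore
$$\mathbb E\|\nabla F_i(w_t)-Y_i\|^2\le C(q^2\alpha^2+1/B_2)\le Cb\alpha^2.$$
The error $v_t-\nabla F(w_t)$ is a sum of three terms: the sampling error in the mean of $\nabla F_i(w_t)-Y_i$, the mean of the $Z_t$, and the mean of the $E_t$. Sampling without replacement within an iteration does not increase the variance of a mean. So each term has expected norm $O(\alpha)$, and Lemma 2 applies.

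The expected number of iterations is
$$O\Big(S+\frac{S(q^2+k)}{B_1}\Big)+\tilde O\Big(\frac n{B_1}\cdot\frac Sp\Big).$$
Since $B_2\le n^{4/3}$, we have $q^2\le4\sqrt{B_2}\le4n/B_2^{1/4}$. Substituting $S$, $k$ and $p$ gives the bound. ∎

### A.4 A dyadic gradient estimator

Let $H=\lfloor\log_2(1/\alpha)\rfloor$, and let $h(t)$ be the largest $h\le H$ such that $2^h$ divides $t$. If $h(t)<H$, put $t^-=t-2^{h(t)}$. If $h(t)=H$, omit all terms indexed by $t^-$. Given numbers $\nu_t$, set
$$b_t=\big\lceil\min\{n,4^{h(t)}\}+\nu_t^2/\alpha^2\big\rceil.$$
Step $t$ uses the following batch of blocks.

- If $b_t\ge n$, every block is listed $\lceil b_t/n\rceil$ times. In model M this is done by passes.
- If $b_t<n$, the batch consists of $b_t$ independent uniform blocks in model C, and of all blocks drawn in $\lceil b_t/B_1\rceil$ iterations in model M.

Each entry $i$ supplies a vector $X$. We set $v_t=v_{t^-}+\operatorname{mean}(X)$.

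**Lemma 3.** Suppose the batch is independent of $w_0,\dots,w_t$, and
$$X=\nabla F_i(w_t)-\nabla F_i(w_{t^-})+Z+E,\qquad\mathbb E\|E\|\le C\alpha.$$
Suppose that, given these iterates and the batch, the terms $Z$ are independent and centered with variance at most $\nu_t^2$. Then Lemma 2 applies, and
$$\sum_tb_t=O\Big(S\min\{\sqrt n,\alpha^{-1}\}+\sum_t\nu_t^2/\alpha^2\Big).$$

*Proof.* The exact gradient terms have norm at most $2\alpha2^{h(t)}$. This also holds when $h(t)=H$, since $2^H>1/(2\alpha)$. Their sampling error vanishes if $b_t\ge n$. Otherwise $b_t\ge4^{h(t)}$, and it has RMS at most $2\alpha$. The mean of the $Z$ has RMS at most $\alpha$.

Thus each update adds an error of expected norm $O(\alpha)$. Because $h(t^-)>h(t)$, the vector $v_t$ accumulates at most $H+1$ such errors. At most $2S/2^h$ steps have $h(t)=h$, which gives the bound on $\sum_tb_t$. ∎

### A.5 The upper bound in Theorem 2

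Take $X=G(i,t)-G(i,t^-)$, computed from one visit. This uses at most four points. If $B_2\ge\alpha^{-2}$, omit the checkpoints and use $u=\hat g(w_s)$, for which (5) still holds.

Lemma 3 applies with $\nu_t^2=4/B_2$. The batches cost $\tilde O(S+\sum_tb_t/B_1)$ iterations. The checkpoints, when present, cost $\tilde O(nS/(B_1B_2\alpha))$. This proves the bounds under Assumptions 1 and 2.

Now add Assumption 3, and write $y_s=\nabla f_i(g_i(w_s))$. One sample contributes to $Z_t-Z_{t^-}$ the centered version of
$$\big(\nabla g_i(w_t;\xi)-\nabla g_i(w_{t^-};\xi)\big)y_t+\nabla g_i(w_{t^-};\xi)(y_t-y_{t^-}).$$
Its RMS is at most $2\|w_t-w_{t^-}\|$. We may therefore take $\nu_t^2=4^{h(t)+1}\alpha^2/B_2$, which also covers $h(t)=H$. Then $\sum_t\nu_t^2/\alpha^2=O(S/(B_2\alpha))$, and the term $1/(B_1B_2\epsilon^4)$ disappears. ∎

### A.6 The upper bound in Theorem 3

Draw all batches, and all coins used below, in advance. Prepend $2^H$ steps with $w_\tau=w_0$.

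Data collected for step $t$ are used only to compute $v_t$, even when they are collected earlier. They are consequently independent of $w_0,\dots,w_t$. We condition on these iterates.

**Value estimates.** A level-$\ell$ estimate of $g_i(w_s)$ uses $D=\min\{2^\ell,2^H\}$ steps, namely $\tau=s-D+1,\dots,s$. In each it visits block $i$ at $w_\tau$ exactly $2^\ell/D$ times. With $\bar g_\tau,\bar J_\tau$ the resulting means, set
$$u_\ell=\frac1D\sum_\tau\Big(\bar g_\tau+\sum_{\tau'=\tau}^{s-1}\bar J_{\tau'}^\top(w_{\tau'+1}-w_{\tau'})\Big).$$
The value noise has variance at most $1/(2^\ell B_2)$. The Jacobian noise has variance at most $D^2\alpha^2/(2^\ell B_2)\le1/(2^\ell B_2)$. The bias is at most $(D-1)\alpha^2/2\le\alpha/2$.

Let $L=\max\{0,\lceil\log_2(1/(B_2\alpha^2))\rceil\}$. For $\ell\le L$, the RMS error of $u_\ell$ is at most $3/\sqrt{2^\ell B_2}$. At $\ell=L$ it is at most $3\alpha$.

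**Gradient estimates.** Take independent coins $\kappa_\ell\sim\mathrm{Bernoulli}(2^{-\ell})$, independent value estimates, and one more visit at $w_s$. Define
$$G(i,s)=\hat J(w_s)\Big[\nabla f_i(u_0)+\sum_{\ell=1}^L2^\ell\kappa_\ell\big(\nabla f_i(u_\ell)-\nabla f_i(u'_{\ell-1})\big)\Big].$$
Estimates multiplied by zero are not computed. The expectation telescopes, so the bias of $G(i,s)$ is at most $3\alpha$. By Minkowski's inequality, its RMS error is $O((1+L)/\sqrt{B_2})$.

Use $X=G(i,t)-G(i,t^-)$ with independent copies. Lemma 3 applies with $\nu_t^2=C(1+L)^2/B_2$. Each entry needs $O(1+L)$ visits in expectation. In any one step it needs at most $P=C(1+L+1/(B_2\alpha))$ visits.

**Scheduling.** Let $V_i$ be the number of visits owed to block $i$ in a given step, and $V=\sum_iV_i$. All are at the current iterate. List them block by block and deal them cyclically into $\max\{\lceil V/B_1\rceil,\max_iV_i\}$ iterations, as in McNaughton (1959). No iteration then exceeds $B_1$ visits or repeats a block.

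Each $V_i$ is a sum of independent variables in $[0,P]$, with mean $\mathbb EV/n$ by symmetry. Hence $\mathbb Ee^{V_i/P}\le\exp(2\mathbb EV/(nP))$, and Jensen's inequality gives
$$\mathbb E\max_iV_i\le P\log n+2\mathbb EV/n.$$
Summing over at most $2S$ steps gives $\tilde O(SP+\sum_tb_t/B_1)$ expected iterations, which is the stated bound. ∎

## Appendix B. Proofs of the Lower Bounds

Notation in this appendix is local. Let $m=\lceil C_0\mathcal L\rceil$ for a large constant $C_0$, and let $M=m^8$. Then $m$ exceeds any needed universal constant. Any fixed polynomial in $nB_2/\epsilon$, multiplied by $(3/4)^m$, is as small as we wish. By the choice of $c_0$, we have $\epsilon\le m^{-11}$.

### B.1 Technical lemmas

Fix an integer $K\ge1$ and a scale $R\ge1$. The variables are $x\in\mathbb R^m$ and $y=(y_1,\dots,y_K)\in(\mathbb R^m)^K$. The *keys* $\theta_1,\dots,\theta_K\in\{\pm1\}^m$ are independent and uniform. Put $z_{jk}=\theta_{jk}y_{jk}$ and
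$$\mu(z)=-\frac1m\log\sum_{k=1}^me^{-mz_k}.$$
Then $\min z-\frac18\le\mu(z)<\min z$, the gradient of $\mu$ is a probability vector, and $\|\nabla^2\mu\|\le m$.

Fix three $C^2$ functions with second derivatives bounded by $C$:

- $\chi$ is even and convex, vanishes on $[-\frac12,\frac12]$, and has $\chi'=3$ on $[1,\infty)$.
- $\psi$ vanishes on $(-\infty,0]$ and has $0\le\psi'\le1$, with $\psi'=1$ on $[\frac14,5R]$ and $\psi'=0$ on $[6R,\infty)$.
- $\Lambda$ is nondecreasing, equals 0 on $(-\infty,1]$, and equals 1 on $[2,\infty)$.

Define
$$\lambda_1=1,\qquad\lambda_{j+1}=\Lambda(\mu(z_j/R)),\qquad a_j=\lambda_j\prod_{l=j+1}^{K+1}(1-\lambda_l).$$
The weights $a_j$ smoothly select the last gate that has been reached.

**Lemma 4.** Suppose $|h_j|\le H_0$, $\|\nabla h_j\|\le H_1$ and $\|\nabla^2h_j\|\le H_2$ for all $j$. Then $\Phi=\sum_{j\le K}a_jh_j$ satisfies
$$|\Phi|\le H_0,\qquad\|\nabla\Phi\|\le C\Big(\frac{H_0}R+H_1\Big),\qquad\|\nabla^2\Phi\|\le C\Big(\frac{mH_0}{R^2}+\frac{H_1}R+H_2\Big).$$

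*Proof.* The vector $a$ is the law of the last success in independent trials with success probabilities $\lambda_l$. So $\sum_ja_j\le1$, and $a$ is multilinear in $\lambda$.

Let $\pi_l=\prod_{i>l}(1-\lambda_i)$. For $l<l'$, let $\pi_{ll'}$ be the same product without the factor $i=l'$. Trial $l$ matters only if all later trials fail. Hence
$$\|\partial_la\|_1\le2\pi_l,\qquad\|\partial_l\partial_{l'}a\|_1\le2\pi_{ll'}.$$
Also $\sum_l\lambda_l\pi_l\le1$ and $\sum_{l<l'}\lambda_l\lambda_{l'}\pi_{ll'}\le1$, since each sums the probabilities of disjoint events.

A nonnegative function with bounded second derivative satisfies $\Lambda'^2\le C\Lambda$. For a unit vector $e$ with component $e_{l-1}$ in $y_{l-1}$, this gives
$$|D\lambda_l[e]|\le C\sqrt{\lambda_l}\,\|e_{l-1}\|/R,\qquad|D^2\lambda_l[e,e]|\le Cm\|e_{l-1}\|^2/R^2.$$
The chain rule and Cauchy–Schwarz yield $\|Da[e]\|_1\le C/R$ and $\|D^2a[e,e]\|_1\le Cm/R^2$. The product rule completes the proof. ∎

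Define
$$U(x,y)=6\sum_k\chi(x_k)+\sum_{j,k}\chi(y_{jk})-m^2\sum_j\psi(\mu(z_j))-2\sum_{j\le K}a_j\sum_k\sin x_k\sin y_{jk}.$$
Using Lemma 4 for the last term, we obtain
$$\|\nabla U\|\le Cm^2\sqrt K,\qquad\|\nabla^2U\|\le Cm^3,\qquad U(0)-\inf U\le Cm^2RK.$$

Call $y$ *settled* if $\mu(z_j)\notin[\frac14,5R]$ for every $j$. Near a settled point, each $\lambda_{j+1}$ is constant. It equals 0 if $\mu(z_j)<\frac14$, and 1 otherwise.

A function $V(x,y)$ is a *valid hint* if the following two conditions hold.

1. $|V|\le Cm$ and $\|\nabla V\|\le Cm$.
2. Near each settled $y$ with $a_j=1$ and $j\le K$, we have $V=\sum_kv_{jk}(x_k)$. Here $|v'_{jk}|\le2$ everywhere, and $\theta_{jk}v'_{jk}\le-\frac12$ on $[-1,1]$.

A point *hits* key $j$ if all entries of $z_j$ are positive.

**Lemma 5.** Let $V$ be a valid hint and $\bar F=U+6V$. Every point with $\|\nabla\bar F\|\le\frac12$ hits key $K$.

*Proof.* Suppose $\mu(z_j)\in[\frac14,5R]$. The derivative of $\bar F$ in $y_j$ along $\theta_j$ is then at most $3m-m^2+Cm^{3/2}<-\sqrt m$, a contradiction. So $y$ is settled.

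Let $j$ be the last index with $\lambda_j=1$. If $j=K+1$, the point hits key $K$. Suppose instead that $j\le K$, so that $a_j=1$.

Put $s_k=\theta_{jk}x_k$. The quantity $\theta_{jk}\partial_{x_k}\bar F$ differs from $6\chi'(s_k)+6\theta_{jk}v'_{jk}(x_k)$ by at most 2. It is therefore at most $-4$ for $s_k\le-1$, at most $-1$ for $s_k\in[-1,\frac12]$, and at least $4$ for $s_k\ge1$. Hence $s_k\in(\frac12,1)$ for all $k$.

Since $\mu(z_j)<\frac14$, some $k$ has $z_{jk}<\frac12$. For this $k$,
$$\theta_{jk}\partial_{y_{jk}}\bar F\le\chi'(z_{jk})-2\sin s_k\cos z_{jk}.$$
The right side is at most $-1$ if $z_{jk}\le-1$. Otherwise it is at most $-2\sin\frac12\cos1<-\frac12$. Both cases are contradictions. ∎

**Scaling.** For $\rho\ge M\epsilon$, write $(x,y)=w/\rho$ and set
$$F(w)=2\epsilon\rho\,\bar F(w/\rho),\qquad K=\Big\lfloor\frac1{M\epsilon\rho R}\Big\rfloor.$$
All choices below have $K\ge1$. For a valid hint, $F(0)-\inf F\le1$, and every $\epsilon$-stationary point of $F$ hits key $K$. The function $2\epsilon\rho\,U(w/\rho)$ has gradient and Hessian of norm at most $Cm^3/M$.

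### B.2 Reduction to guessing a key

Divide the iterations into $K$ windows of length $W$. Let $\mathsf O_j$ be the oracle obtained by replacing $\psi(\mu(z_l))$ and $\lambda_{l+1}$ with zero for all $l\ge j$. In the *simulated run*, window $j$ is answered by $\mathsf O_j$. We count the output as a query of the next iteration.

In both constructions below, $\mathsf O_j$ depends on no key after $\theta_j$. It depends on $\theta_j$ only through the hint data of gate $j$. The queries of windows $1,\dots,j$ can therefore learn about $\theta_j$ only from the first $W-1$ iterations of window $j$.

**Lemma 6.** Let $K$ and $W$ be polynomially bounded in $nB_2/\epsilon$. Suppose that the following hold.

1. With probability at least $0.99$, the random instance satisfies the assumptions and has a valid hint.
2. There is an event of probability at least $0.99$, depending only on the random block draws, conditionally on which the following holds for every $j$. Each simulated query in windows $1,\dots,j$ hits key $j$ with probability at most $(3/4)^m$.

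Then $T^\star\ge KW$.

*Proof.* Consider an algorithm that uses fewer than $KW$ iterations. By a union bound, with probability at least $0.98$ no simulated query in any window $j$ hits a key $l\ge j$.

At such a query, $\mu(z_l)<0$ for all $l\ge j$. So $\mathsf O_j$ agrees with the true oracle in a neighborhood of the query. By induction the real and simulated runs coincide, and the output misses key $K$.

Lemma 5 shows that, with probability at least $0.97$, the instance is admissible and the algorithm fails. Some fixed admissible instance therefore makes it fail with probability above $1/3$. ∎

### B.3 The terms that do not use composition

We work in model C, which can simulate the other two models. Let $R=1$, $\rho\le1$, $f_i(u)=u$, and $M\epsilon\le\gamma\le1$. Given the keys, let $s=(s_{jk})$ be an array of independent signs with $\mathbb Es_{jk}=\gamma\theta_{jk}$. Put
$$V_s=-\frac3{2\gamma}\sum_{j\le K}a_j\sum_ks_{jk}\sin x_k,\qquad g_i(w;\xi)=2\epsilon\rho\,(U+6V_s)(w/\rho).$$
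In the *sample version*, every sample carries a fresh array. In the *block version*, each block has one fixed array and there is no noise.

The mean hint is $V=-\sum_ja_j\sum_k\bar s_{jk}\sin x_k$. It is valid whenever all $\theta_{jk}\bar s_{jk}\in[1,2]$. In the sample version these numbers equal $3/2$. In the block version with $n\gamma^2\ge M^2$, Hoeffding's inequality bounds the failure probability by $2Km\,e^{-n\gamma^2/18}\le0.01$.

By Lemma 4, the term $12\epsilon\rho V_s(w/\rho)$ has value and gradient at most $Cm/M$. Its Hessian is at most $Cm^2\epsilon/(\gamma\rho)$. In the sample version, the Hessian of its mean is at most $Cm^2/M$. So the sample version always satisfies Assumptions 1 and 2. Both versions satisfy Assumptions 1–3 when $\gamma\rho\ge M\epsilon$.

Let $B=B_1B_2$ in the sample version and $B=B_1$ in the block version. Take $W=1+\lfloor1/(8\gamma^2B)\rfloor$. The first $W-1$ iterations of window $j$ expose at most $1/(8\gamma^2)$ sign vectors of gate $j$. Given $\theta_j$ these are independent and identically distributed. We may draw them in advance and assign them to samples or blocks in order of first use.

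If $\gamma=1$, nothing is exposed. If $\gamma\le\frac12$, the two possible laws of one sign have Kullback–Leibler divergence at most $4\gamma^2$. By Pinsker's inequality, the two possible laws of the exposed signs in coordinate $k$ are within total variation $\frac12$. So $\theta_{jk}$ can be guessed with probability at most $\frac34$. The coordinates are independent, so $\theta_j$ can be guessed with probability at most $(3/4)^m$.

Lemma 6 gives the following bounds, up to powers of $m$.

| Row | Version | $\gamma$ | $\rho$ | Lower bound | Assumption 3 holds |
|---|---|---|---|---|---|
| (a) | sample | $1$ | $M\epsilon$ | $\epsilon^{-2}$ | yes |
| (b) | sample | $M\epsilon$ | $M\epsilon$ | $1/(B_1B_2\epsilon^4)$ | not needed |
| (c) | sample | $M\epsilon$ | $1$ | $1/(B_1B_2\epsilon^3)$ | yes |
| (d) | block | $M\max\{n^{-1/2},\epsilon\}$ | $M\epsilon/\gamma$ | $\min\{\sqrt n,\epsilon^{-1}\}/(B_1\epsilon^2)$ | yes |

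Row (d) is used when $\gamma\le\frac12$. Otherwise $\sqrt n<2M$, and row (a) implies its bound.

### B.4 The compositional terms

Set
$$\rho=M\epsilon,\qquad\delta=m^5\epsilon,\qquad\sigma=\frac1{m^2\delta},\qquad h=\Big\lfloor\frac{\sigma^2}{4mB_2}\Big\rfloor.$$
Assume for now that $n\ge m^3$ and $h\ge m$. There are two cases.

- **Case I** (all models): $N=1$ and $R=1/\rho$, so $K=\lfloor1/\rho\rfloor$.
- **Case II** (model S, with $B_2\ge m$): $N=2h$ and $R=N^{3/4}/\sqrt\rho$, so $K=\lfloor(\rho^2N)^{-3/4}\rfloor\ge1$.

In both cases $\rho R^2\ge N^{3/2}$.

**Shares.** Split the blocks into groups $G_0,\dots,G_m$ of nearly equal size, and put $\omega_k=n/|G_k|\le Cm$. For $i\in G_k$ with $k\ge1$, and for each gate $j$, draw a vector of *shares* $\beta_{ij}\in\mathbb R^N$. Given the keys, these vectors are independent. Their density relative to $\mathcal N(0,\frac{8m}NI)$ is
$$\frac{1+\theta_{jk}\cos\Sigma_{ij}}{1+\theta_{jk}e^{-4m}},\qquad\Sigma_{ij}=\sum_{r=1}^N\beta_{ijr}.\tag{6}$$
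Under this law, $\mathbb E\cos\Sigma_{ij}=\theta_{jk}/2+O(e^{-4m})$ and $\mathbb E\sin\Sigma_{ij}=0$.

The density (6) is at most 3. Gaussian tail bounds and Hoeffding's inequality show that the following hold together with probability at least $0.99$:

- Every share is at most $4m/\sqrt N$ in absolute value, and every partial sum $\sum_{r\le r_0}\beta_{ijr}$ is at most $4m$ in absolute value.
- For all $j$ and $k$, the means of $\cos\Sigma_{ij}$ and $\sin\Sigma_{ij}$ over $G_k$ are within $0.05$ of $\theta_{jk}/2$ and $0$, respectively.

**The instance.** Put $\lambda_{1,r}=1$, and for $j\ge2$ let
$$\lambda_{j,r}=\Lambda\big(\mu(Nz_{j-1}/R)-3N-r+2\big),\qquad r=1,\dots,N.$$
These functions switch on one after another, and at any point at most one has a nonzero gradient. They are positive only where $\lambda_j=1$. They all equal 1 when $\mu(z_{j-1})>5R$. Define
$$\phi_i(y)=\sum_{j\le K}a_j\sum_r\beta_{ijr}\lambda_{j,r}.$$
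For $i\in G_0$, let $f_i(u)=u$ and $g_i=2\omega_0\epsilon\rho\,U(w/\rho)$, without noise. For $i\in G_k$ with $k\ge1$, let
$$f_i(u)=-36\,\omega_k\epsilon\rho\sin(u/\delta),\qquad g_i(w;\xi)=\delta\big(x_k+\phi_i(y)+\sigma\eta(y;\xi)\big).$$
In Case I, $\eta=\sum_ja_j\lambda_{j,1}\xi_j$ with independent standard normal $\xi_j$. In Case II, $\eta=\xi$ is one standard normal variable. The outer functions do not depend on the keys. The objective is $2\epsilon\rho(U+6V)(w/\rho)$, with
$$V=-3\sum_{k=1}^m\frac1{|G_k|}\sum_{i\in G_k}\sin\big(x_k+\phi_i(y)\big).$$

**Admissibility.** Work on the event above. The function $\sum_r\beta_{ijr}\lambda_{j,r}$ is a convex combination of two consecutive partial sums. Lemma 4 therefore applies with
$$H_0=4m,\qquad H_1=Cm\sqrt N/R,\qquad H_2=Cm^2N^{3/2}/R^2.$$
It gives $\|\nabla\phi_i\|\le Cm\sqrt\rho\le1$ and $\|\nabla^2\phi_i\|\le Cm^2\rho$.

For $k\ge1$, the function $g_i$ thus has Lipschitz constant at most $2\delta/\rho\le1$ and smoothness at most $Cm^2\delta/\rho=C/m$. Also $|f_i'|\le Cm^4\epsilon$ and $|f_i''|\le C/m$. The blocks of $G_0$ have both constants at most $Cm^4/M$. So Assumption 1 holds.

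In Case II, the value noise has variance $m^{-4}$ and the Jacobian is exact. In Case I, we have $\rho R=1$. Lemma 4 then bounds the noise and its first two derivatives in $w$ by $Cm\delta\sigma\max_j|\xi_j|$. Since $\mathbb E\max_j\xi_j^2\le Cm$, this bound has second moment at most $C/m$. So Assumptions 2 and 3 hold in both cases.

The hint satisfies $|V|\le3m$ and $\|\nabla V\|\le6m$. Near a settled point with $a_j=1$, we have $\phi_i=\Sigma_{ij}$. There
$$v'_{jk}(x)=-3(\bar c\cos x-\bar s\sin x),$$
where $\bar c$ and $\bar s$ are the means of $\cos\Sigma_{ij}$ and $\sin\Sigma_{ij}$ over $G_k$. Thus $|v'_{jk}|\le1.8$. On $[-1,1]$ we have $\theta_{jk}v'_{jk}\le-3(0.45\cos1-0.05)<-\frac12$. So the hint is valid.

**Windows.** In model C, take $W=h+1$. In models S and M, take $W=1+\lfloor hn/(6B_1)\rfloor$.

Under uniform sampling, the number of visits to a block in $W-1$ iterations is binomial with mean at most $h/6$. It exceeds $h$ with probability at most $(e/6)^h\le2^{-m}$. So with probability at least $0.99$, no block receives more than $h$ visits in the first $W-1$ iterations of any window. We condition on block draws with this property. In model C it holds automatically, and the same is true for cyclic or reshuffled orders with the second choice of $W$.

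**The key stays hidden.** Fix $j$. Condition on the algorithm's coins, on the keys and shares of earlier gates, and on all noise other than that in the observations listed next. Under $\mathsf O_j$ we have $a_j\lambda_{j,r}=\lambda_{j,r}$. The answers depend on the shares of gate $j$ only through the following observations.

- In Case I, each sample gives $\beta_{ij1}+\sigma\xi_j$. This determines its gate-$j$ contribution at every point.
- In Case II, each sample gives $\langle\ell,\beta_{ij}\rangle+\sigma\xi$, where $\ell=(\lambda_{j,r})_r\in[0,1]^N$ is known. A visit uses only one point, so its Jacobian reveals at most one share.

Let $\mathcal O$ be these observations over the first $W-1$ iterations of window $j$. Each block has at most $hB_2\le\sigma^2/(4m)$ noisy observations and $N'\ge N/2$ unrevealed shares.

Let $\mathbb P_0$ be the law under which the shares of gate $j$ are Gaussian, without the factor (6). Under $\mathbb P_0$, the key $\theta_j$ is independent of $\mathcal O$. Each observation is linear and Gaussian, concerns one block, and is chosen from the past. By successive conditioning, the share vectors of different blocks remain independent and Gaussian given $\mathcal O$.

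The precision matrix of the unrevealed shares of a block is
$$P=\frac N{8m}I+\sigma^{-2}\sum\ell\ell^\top,$$
with each $\ell$ restricted to those coordinates. Hence $\mathbf 1^\top P\mathbf 1\le\frac{NN'}{8m}+\frac{N'^2}{4m}\le\frac{N'^2}{2m}$. By Cauchy–Schwarz,
$$\operatorname{Var}_0(\Sigma_{ij}\mid\mathcal O)=\mathbf 1^\top P^{-1}\mathbf 1\ge\frac{N'^2}{\mathbf 1^\top P\mathbf 1}\ge2m.$$
It follows that $|\mathbb E_0[\cos\Sigma_{ij}\mid\mathcal O]|\le e^{-m}$.

By (6), the true law of $(\theta_j,\mathcal O)$ has the following density relative to $\mathbb P_0$:
$$\prod_{k=1}^m\prod_{i\in G_k}\frac{1+\theta_{jk}\mathbb E_0[\cos\Sigma_{ij}\mid\mathcal O]}{1+\theta_{jk}e^{-4m}}\le\Big(\frac{1+e^{-m}}{1-e^{-4m}}\Big)^n\le2.$$
Each query in windows $1,\dots,j$ therefore hits key $j$ with probability at most $2^{1-m}\le(3/4)^m$.

Lemma 6 now applies. Up to powers of $m$, we have $h\asymp1/(B_2\epsilon^2)$, and the bounds on $T^\star$ are as follows.

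| Case | Models | $KW$, up to constants | Lower bound |
|---|---|---|---|
| I | C | $h/\rho$ | $1/(B_2\epsilon^3)$ |
| I | S, M | $nh/(B_1\rho)$ | $n/(B_1B_2\epsilon^3)$ |
| II | S | $nh^{1/4}/(B_1\rho^{3/2})$ | $n/(B_1B_2^{1/4}\epsilon^2)$ |

### B.5 Proof of the lower bounds in Theorems 1–3

Rows (a), (b) and (d) of B.3 give $T_0$ and $1/(B_1B_2\epsilon^4)$. Rows (a) and (d) remain valid under Assumption 3. Section B.4 gives the remaining terms, apart from three parameter ranges.

- If $n<m^3$, then also $B_1<m^3$. Rows (a) and (c) imply all three terms of B.4, up to powers of $m$.
- If $B_2<m$, the bound of Case II is dominated by that of Case I.
- The range $h<m$ is excluded in Theorem 1 and Theorem 2(1) by the bound on $B_2$. In Theorem 3 it gives $1/(B_2\epsilon^3)\le Cm^{16}/\epsilon$, which row (a) covers. Theorem 2(2) needs only $T_0$.

A sum of at most four terms is at most four times its largest term. Together with Appendix A, this proves Theorems 1–3. ∎
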